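\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ee}{\mathrm{e}}
\begin{document}

\begin{center}{\Large \bf
Sign of neutrino CP violation from the baryon asymmetry
\vspace{6pt}\\
in the general minimal seesaw model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the relative sign of the Dirac phase $\delta_{CP}$ and the baryon asymmetry in the seesaw model with two right-handed neutrinos. Earlier predictions of this sign rely on restricting the phases of the Dirac mass matrix $M_D$. We allow an arbitrary complex $M_D$, and show that the product of the Jarlskog invariant and each flavored CP asymmetry is an explicit quadratic form in the $|(M_D)_{\alpha i}|^2$. For thermal initial abundance, we also prove a bound on the efficiency factors of the density matrix equation, which holds throughout the transition from unflavored to two-flavor leptogenesis. Two inequalities among absolute values are then sufficient to fix the sign of $\delta_{CP}$. For example, if $(M_D)_{e1}=0$, $|(M_D)_{\mu1}|=|(M_D)_{\tau1}|$ and $|(M_D)_{\mu2}/(M_D)_{\tau2}|\geq3/2$, a positive baryon asymmetry implies $-106^\circ<\delta_{CP}<-69^\circ$ for the normal hierarchy. This prediction needs neither tri-maximal mixing nor a condition on the phases.
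\end{abstract}

\section{General minimal seesaw model}

Neutrino oscillation experiments have reached percent-level precision, but the sign of the leptonic CP violation is still unknown. The recent global analysis including JUNO prefers the normal hierarchy (NH) to the inverted one (IH) at $3.9\sigma$, and $\sin\delta_{CP}<0$ at only $1.4\sigma$\,\cite{Capozzi}. It is therefore worth asking what must be assumed in order to predict this sign from the baryon asymmetry of the universe (BAU) through leptogenesis\,\cite{FY}.

In the minimal seesaw model, the two signs are known to be related if only one phase is left. This was shown for two texture zeros\,\cite{FGY,RS}, and for the vacuum alignments that include the Littlest Seesaw\,\cite{Bjorkeroth,King}. Shimizu, Takagi and Tanimoto\,\cite{STT,STT2} considered the texture
\begin{align}
M_D^{\rm I}=\begin{pmatrix}0&\frac{e+f}{2}\\ b&e\\ -b&f\end{pmatrix},\qquad k=\frac ef\ \ \mbox{real},
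\label{eq:caseI}
\end{align}
which gives the tri-maximal mixing ${\rm TM_1}$. Using unflavored leptogenesis, they found $\delta_{CP}<0$ for $k<-1$. More recently, Wang and Zhao\,\cite{WZ} studied numerically the textures with one zero and either a single phase or a remnant CP symmetry. Granelli, Moffat and Petcov\,\cite{GMP} found a sign relation when $\delta_{CP}$ is the only source of CP violation. For general phases, there is no one-to-one relation between the two CP violations\,\cite{Bhattacharya,Davidson}.

There are three reasons to go beyond Eq.\,(\ref{eq:caseI}). First, $k=-ec/(fb)$, with $c=-b$ the $(\tau,1)$ entry, is invariant under rephasing, so a real $k$ is a physical assumption. Second, ${\rm TM_1}$ predicts $\sin^2\theta_{12}\simeq0.318$, which is now outside the $2\sigma$ range\,\cite{Capozzi}. Third, the mass $M_1\simeq(3$--$5)\times10^{11}$\,GeV obtained in Ref.\,\cite{STT} lies in the transition between two flavor regimes, where the BAU is known to cross zero in some models\,\cite{Moffat,GMP}.

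In this paper, we obtain the relative sign for an arbitrary Dirac mass matrix and treat the flavor transition analytically. The use of absolute values is related to an idea from GeV-scale seesaw models, where the sizes of the heavy neutrino mixings carry information on the phases\,\cite{Hernandez,Drewes}. To our knowledge, Results 1--4 below are new. Our framework is as follows.

\begin{itemize}
\item
We work in the mass basis of the charged leptons and of the right-handed neutrinos $N_{1,2}$. The Dirac mass matrix in the left-right convention has six complex entries,
\begin{align}
M_D=\begin{pmatrix}a&d\\ b&e\\ c&f\end{pmatrix},\qquad
x=\frac{1}{\sqrt{M_1}}\begin{pmatrix}a\\ b\\ c\end{pmatrix},\qquad
y=\frac{1}{\sqrt{M_2}}\begin{pmatrix}d\\ e\\ f\end{pmatrix}.
\end{align}
Up to an unphysical overall sign, the seesaw formula gives
\begin{align}
M_\nu=xx^T+yy^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T .
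\label{eq:seesaw}
\end{align}
We write $\tilde m_1=x^\dagger x$, $\tilde m_2=y^\dagger y$, $G=x^\dagger y$ and $p_\alpha=|x_\alpha|^2/\tilde m_1$.

\item
The massless, lighter and heavier neutrinos are labeled by $(0,l,h)=(1,2,3)$ for NH and $(3,1,2)$ for IH. We put $m_\pm=m_h\pm m_l$, $\Delta=m_h^2-m_l^2$ and $w_\alpha=U_{\alpha l}^*U_{\alpha h}$. For the cyclic pairs $(\alpha,\beta)=(e,\mu),(\mu,\tau),(\tau,e)$, unitarity gives
\begin{align}
w_\alpha^*w_\beta=\rho_{\alpha\beta}+iJ,\qquad
\rho_{\alpha\beta}=\rho_{\beta\alpha}=\frac{|U_{\alpha0}U_{\beta0}|^2-|U_{\alpha l}U_{\beta l}|^2-|U_{\alpha h}U_{\beta h}|^2}{2}.
\label{eq:rho}
\end{align}
Here $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta_{CP}$ is the Jarlskog invariant, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

\item
As in Ref.\,\cite{STT}, the BAU is produced by $N_1$, with $M_1\ll M_2$ and $M_1\ll10^{14}$\,GeV. We use the density matrix equation\,\cite{Blanchet,Moffat,GMP}. With $z=M_1/T$, the $N_1$ abundance $n$ and the flavor matrix ${\cal N}$ of $B-L$ obey
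\begin{align}
\frac{dn}{dz}&=-S,\qquad S=D\,(n-n^{\rm eq}),\nonumber\\
\frac{d{\cal N}}{dz}&=\epsilon S-\frac W2\{P,{\cal N}\}-\sum_{\alpha=\mu,\tau}\gamma_\alpha[\Pi_\alpha,[\Pi_\alpha,{\cal N}]] .
\label{eq:DME}
\end{align}
Here $P=xx^\dagger/\tilde m_1$, and $\Pi_\alpha$ projects on the flavor $\alpha$. The functions $D\propto zK_1/K_2$, $W\propto z^3K_1$ and $n^{\rm eq}\propto z^2K_2$ are positive, where $K_{1,2}(z)$ are modified Bessel functions. The damping constants are $\gamma_\tau\simeq6\times10^{11}\,{\rm GeV}/M_1$ and $\gamma_\mu\simeq2\times10^{9}\,{\rm GeV}/M_1$. We start from ${\cal N}=0$ at $z_i>0$. The baryon to photon ratio $\eta_B$ is a positive multiple of ${\rm Tr}\,{\cal N}$ at the final time $z_f$.

\item
At the leading order in $M_1/M_2$, and with $v=174$\,GeV, the source is\,\cite{Covi,Blanchet}
\begin{align}
\epsilon=\epsilon_0\,\frac{G\,yx^\dagger-G^*xy^\dagger}{2i},\qquad
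\epsilon_0=\frac{3M_1}{16\pi v^2\tilde m_1}.
\label{eq:eps}
\end{align}
Its diagonal elements are $\epsilon_0I_\alpha$, where
\begin{align}
I_\alpha=\im(x_\alpha^*y_\alpha G),\qquad \sum_\alpha I_\alpha=\im G^2 .
\end{align}
The sign conventions for $U$ and $\epsilon$ are those of Ref.\,\cite{GMP}.
\end{itemize}

Where data are needed, we use the $3\sigma$ ranges for NH\,\cite{Capozzi},
\begin{gather}
s_{12}^2\in[0.2888,0.3217],\quad s_{13}^2\in[0.02049,0.02384],\quad s_{23}^2\in[0.4439,0.5735],\nonumber\\
m_2^2\in[7.239,7.681]\times10^{-5}\,{\rm eV}^2,\qquad m_3^2\in[2.469,2.555]\times10^{-3}\,{\rm eV}^2 .
\label{eq:data}
\end{gather}
All numbers quoted below are evaluations of closed formulae.

\section{Analysis of the relative sign}

\subsection{Arbitrary Dirac mass matrix}

Let us first express $JI_\alpha$ by absolute values. We define
\begin{align}
\sigma_\alpha^\pm&=m_h|U_{\alpha h}|^2\pm m_l|U_{\alpha l}|^2, &
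Q_\alpha&=m_h^2|U_{\alpha h}|^2-m_l^2|U_{\alpha l}|^2,\nonumber\\
C_\pm&=(\tilde m_2\pm\tilde m_1)/m_\pm, &
X_\alpha^\pm&=|y_\alpha|^2\pm|x_\alpha|^2-C_\pm\sigma_\alpha^\pm,\label{eq:defs}\\
{\cal D}&=X_e^-X_\mu^+-X_\mu^-X_e^+, &
Z_\alpha&=m_+C_-X_\alpha^++m_-C_+X_\alpha^- .\nonumber
\end{align}
These quantities contain only the masses, $|U_{\alpha j}|^2$, $|x_\alpha|^2$ and $|y_\alpha|^2$.

Every solution of Eq.\,(\ref{eq:seesaw}) can be written with a complex angle $\omega$ as\,\cite{CI,IR}
\begin{align}
x_\alpha&=\sqrt{m_l}\,U_{\alpha l}\cos\omega+\sqrt{m_h}\,U_{\alpha h}\sin\omega,\nonumber\\
y_\alpha&=-\sqrt{m_l}\,U_{\alpha l}\sin\omega+\sqrt{m_h}\,U_{\alpha h}\cos\omega,
\label{eq:CI}
\end{align}
up to the sign of $y$, which drops out of $I_\alpha$. Put $S_R=\sin(2\re\omega)$ and $S_I=\sinh(2\im\omega)$, so that $2(\cos\omega)^*\sin\omega=S_R+iS_I$. The norms of Eq.\,(\ref{eq:CI}) give $C_\pm=|\cos\omega|^2\pm|\sin\omega|^2$, and its components give
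\begin{align}
X_\alpha^+=-2\sqrt{m_lm_h}\,S_I\,\im w_\alpha,\qquad
X_\alpha^-=-2\sqrt{m_lm_h}\,S_R\,\re w_\alpha .
\label{eq:X}
\end{align}
Together with Eq.\,(\ref{eq:rho}), this leads to
\begin{align}
{\cal D}=4m_lm_hS_RS_IJ .
\label{eq:D}
\end{align}
From Eq.\,(\ref{eq:CI}) we also have
\begin{align}
x_\alpha^*y_\alpha&=\tfrac12(\sigma_\alpha^-S_R-i\sigma_\alpha^+S_I)+\sqrt{m_lm_h}\,(C_-\re w_\alpha+iC_+\im w_\alpha),\nonumber\\
G&=\tfrac12(m_-S_R-im_+S_I).
\end{align}
Since $m_+\sigma_\alpha^-+m_-\sigma_\alpha^+=2Q_\alpha$, it follows that
\begin{align}
I_\alpha=-\tfrac12Q_\alpha S_RS_I+\tfrac12\sqrt{m_lm_h}\,\left(m_-C_+S_R\,\im w_\alpha-m_+C_-S_I\,\re w_\alpha\right),
\label{eq:I}
\end{align}
and $\im G^2=-\Delta S_RS_I/2$. Next, we multiply Eq.\,(\ref{eq:rho}) by $w_\alpha$ to get $iJw_\alpha=|w_\alpha|^2w_\beta-\rho_{\alpha\beta}w_\alpha$, that is,
\begin{align}
J\,\re w_\alpha=|w_\alpha|^2\im w_\beta-\rho_{\alpha\beta}\im w_\alpha,\quad
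J\,\im w_\alpha=\rho_{\alpha\beta}\re w_\alpha-|w_\alpha|^2\re w_\beta .
\end{align}
Thus the multiplication by $J$ exchanges the real and imaginary parts in Eq.\,(\ref{eq:I}). Only the combinations in Eqs.\,(\ref{eq:X}) and (\ref{eq:D}) remain, and we obtain the following identity.

\medskip\noindent{\bf Result 1.} {\it For every complex $M_D$ of rank two, for both NH and IH, and for each cyclic pair $(\alpha,\beta)$,}
\begin{align}
JI_\alpha&=F_\alpha\equiv\frac{|w_\alpha|^2Z_\beta-\rho_{\alpha\beta}Z_\alpha}{4}-\frac{Q_\alpha\,{\cal D}}{8m_lm_h},
\label{eq:F}\\
J\,\im G^2&=F_0\equiv\sum_\alpha F_\alpha=-\frac{\Delta\,{\cal D}}{8m_lm_h}.
\label{eq:F0}
\end{align}

In unflavored leptogenesis, $\eta_B$ has the sign of $\im G^2$. In this approximation, which is the one used in Ref.\,\cite{STT}, the question is therefore settled for all textures:
\begin{align}
\mbox{for }\eta_B>0,\qquad \sin\delta_{CP}<0\ \Longleftrightarrow\ {\cal D}>0 .
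\end{align}
This agrees with the absence of a general correlation\,\cite{Bhattacharya,Davidson}, because $\re\omega\to-\re\omega$ reverses ${\cal D}$ without changing $M_\nu$. Some input on $M_D$ is unavoidable, and Result 1 shows that its absolute values are enough.

As a check, take the Littlest Seesaw point in Table 3 of Ref.\,\cite{Bjorkeroth}, where $|x_\alpha|^2=26.57\,(0,1,1)$\,meV and $|y_\alpha|^2=2.684\,(1,9,1)$\,meV. The absolute values give ${\cal D}\simeq48\,{\rm meV}^2$ and $F_0\simeq-34\,{\rm meV}^2$. The phases of that model give $J\simeq-0.034$ and $\im G^2\simeq988\,{\rm meV}^2$, whose product agrees.

\subsection{Flavor effects}

The solution of Eq.\,(\ref{eq:DME}) has the form ${\rm Tr}\,{\cal N}=\epsilon_0\sum_\alpha\kappa_\alpha I_\alpha$, as shown in Appendix A. The efficiency factors $\kappa_\alpha$ are real, and depend on $M_D$ only through the $|x_\alpha|$. Hence
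\begin{align}
J\,{\rm Tr}\,{\cal N}=\epsilon_0\sum_\alpha\kappa_\alpha F_\alpha
\label{eq:master}
\end{align}
gives the relative sign in terms of absolute values, for every flavor regime and initial abundance.

In order to use Eq.\,(\ref{eq:master}) without solving for $\kappa_\alpha$, we make two assumptions from now on.
\begin{itemize}
\item The initial abundance is thermal, $n(z_i)=n^{\rm eq}(z_i)$.
\item Either $a=0$, or $\gamma_\mu$ is neglected, as is appropriate for $M_1\gg10^9$\,GeV.
\end{itemize}
The flavors then split into the groups $\{\tau\}$ and $\{e,\mu\}$, with weights $p_\tau$ and $1-p_\tau$. We call the larger weight $p_1$ and the smaller one $p_2$. If $p_2=0$, the problem is unflavored. Otherwise, we define
\begin{align}
\Lambda=\max\{1,\,2(p_1-p_2)\},\qquad
\kappa_\alpha^\star=\begin{cases}(1-\Lambda)/p_1&\mbox{for $\alpha$ in the group of }p_1,\\ (1+\Lambda)/p_2&\mbox{for $\alpha$ in the group of }p_2,\end{cases}
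\end{align}
and $F_\star=\sum_\alpha\kappa_\alpha^\star F_\alpha$. Let $\kappa_0>0$ be the efficiency factor of the unflavored equation.

\medskip\noindent{\bf Result 2.} {\it For every $\tilde m_1$ and every value of the damping rate,
\begin{align}
\kappa_\alpha=\lambda_0+\lambda_\star\kappa_\alpha^\star,\qquad \lambda_0\geq\kappa_0,\qquad\lambda_\star\geq0,
\label{eq:cone}
\end{align}
where $\lambda_\star=0$ if $p_\tau=1/2$. Consequently, independently of $M_1$,}
\begin{align}
F_0<0,\ F_\star\leq0\ &\Longrightarrow\ \eta_B\sin\delta_{CP}<0,\nonumber\\
F_0>0,\ F_\star\geq0\ &\Longrightarrow\ \eta_B\sin\delta_{CP}>0 .
\label{eq:rule}
\end{align}

Eq.\,(\ref{eq:cone}) is proved in Appendix A. The rule (\ref{eq:rule}) follows because the right side of Eq.\,(\ref{eq:master}) equals $\epsilon_0(\lambda_0F_0+\lambda_\star F_\star)$. For $1/4\leq p_\tau\leq3/4$ we have $\Lambda=1$, and $F_\star$ is simply a positive multiple of $F_\tau$ or of $F_e+F_\mu$. We emphasize that the conditions are inequalities. They hold on open regions of the full nine-dimensional parameter space of $M_D$, whereas texture zeros and conditions on phases select subsets of lower dimension.

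\subsection{One texture zero}

For $a=0$, the rule reduces to a condition on the single ratio $|k|=|e/f|$. We keep the other five entries complex, and define
\begin{align}
A=\frac{|k|^2-1}{|k|^2+1},\qquad \psi=2\arg w_e .
\end{align}
Since $x$ is orthogonal to the massless state, the first column satisfies
\begin{align}
|b/c|=|U_{\tau0}/U_{\mu0}| .
\label{eq:bc}
\end{align}
For NH, this fixes $\cos\delta_{CP}$ in terms of the mixing angles. The phase $\psi$ contains the Majorana phase and is free. It is known that the unflavored asymmetry has the sign of $\sin\psi$\,\cite{IR}, which by itself says nothing about $\delta_{CP}$.

The link to $\delta_{CP}$ comes from $(M_\nu)_{e\alpha}=y_ey_\alpha$, which gives $k=(M_\nu)_{e\mu}/(M_\nu)_{e\tau}$. Using $w_ew_\alpha=\ee^{i\psi}w_e^*w_\alpha$, we find
\begin{align}
|(M_\nu)_{e\alpha}|^2=\frac{1+\cos\psi}{2}L_\alpha^++\frac{1-\cos\psi}{2}L_\alpha^--2\zeta_\alpha m_lm_hJ\sin\psi,
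\end{align}
where $\zeta_\mu=1$, $\zeta_\tau=-1$ and
\begin{align}
L_\alpha^\pm=m_l^2|U_{el}U_{\alpha l}|^2+m_h^2|U_{eh}U_{\alpha h}|^2\pm2m_lm_h\rho_{e\alpha}.
\end{align}
The difference of the $\mu$ and $\tau$ equations is $A$ times their sum. Therefore
\begin{align}
4m_lm_hJ\sin\psi=\sum_\pm\frac{1\pm\cos\psi}{2}\left[L_\mu^\pm-L_\tau^\pm-A\,(L_\mu^\pm+L_\tau^\pm)\right].
\label{eq:Jpsi}
\end{align}
The flavored asymmetries, derived in Appendix B, are $I_e=0$ and
\begin{gather}
I_\alpha=\frac{m_lm_h}{|(M_\nu)_{ee}|^2}\left[T_\alpha\sin\psi-\zeta_\alpha J\,(R+Q_e\cos\psi)\right],\label{eq:Ione}\\
T_\alpha=Q_\alpha|w_e|^2-Q_e\rho_{e\alpha},\qquad R=m_lm_h(|U_{el}|^2-|U_{eh}|^2).\nonumber
\end{gather}
We put $T_\kappa=\kappa_\mu T_\mu+\kappa_\tau T_\tau$. Combining Eqs.\,(\ref{eq:Jpsi}) and (\ref{eq:Ione}), we arrive at
\begin{gather}
J\sum_\alpha\kappa_\alpha I_\alpha=\frac{T_\kappa}{4|(M_\nu)_{ee}|^2}\sum_\pm\frac{1\pm\cos\psi}{2}\,(L_\mu^\pm+L_\tau^\pm)\,\left[A_\pm(\kappa)-A\right],\label{eq:one}\\
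A_\pm(\kappa)=\frac{L_\mu^\pm-L_\tau^\pm-4m_lm_hJ^2(R\pm Q_e)(\kappa_\mu-\kappa_\tau)/T_\kappa}{L_\mu^\pm+L_\tau^\pm}.\nonumber
\end{gather}
The thresholds $A_\pm(\kappa)$ depend neither on $\psi$ nor on the sign of $J$. We denote them by $A_\pm^0$ for $\kappa_\mu=\kappa_\tau$, and by $A_\pm^\star$ for $\kappa=\kappa^\star$.

Appendix B shows that $T_\kappa>0$ for both of these choices in NH. By Eq.\,(\ref{eq:cone}), the actual $T_\kappa$ is then positive, and $A_\pm(\kappa)$ lies between $A_\pm^0$ and $A_\pm^\star$. Since the weights in Eq.\,(\ref{eq:one}) are non-negative, we obtain the following.

\medskip\noindent{\bf Result 3.} {\it Let $a=0$ and $\eta_B>0$, with NH in the ranges (\ref{eq:data}). For all phases and all $M_1$, we have $\sin\delta_{CP}<0$ if $A$ is larger than the four numbers $A_\pm^0$ and $A_\pm^\star$. We have $\sin\delta_{CP}>0$ if $A$ is smaller than all of them.}
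\medskip

If $\kappa_\mu=\kappa_\tau$, only $A_\pm^0$ are needed, the statement holds also for IH, and the thresholds are optimal. To see the last point, fix $J\neq0$ and vary $\psi$. Then $A$ goes continuously from $A_+^0$ to $A_-^0$ both along $0\to\pi$ and along $0\to-\pi$. These paths give opposite signs of $\eta_B$, so both relative signs occur for every $A$ strictly between $A_+^0$ and $A_-^0$. In the unflavored limit, the other five positions of the zero follow by cyclic permutation of the flavors and by $x\leftrightarrow y$, which reverses $\im G^2$.

As an illustration, consider the best fit of Ref.\,\cite{Capozzi}: $s_{12}^2=0.3047$, $s_{13}^2=0.02218$, $s_{23}^2=0.4908$, $\cos\delta_{CP}=-0.834$, $m_2=8.64$\,meV and $m_3=50.1$\,meV. It corresponds to $|b/c|\simeq1.43$, and gives
\begin{align}
(A_+^0,A_-^0)\simeq(-0.72,\,0.66),\qquad (A_+^\star,A_-^\star)\simeq(-0.53,\,0.75).
\end{align}
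At this point $|k|$ can reach about $3.0$. Any $|k|>2.7$ selects $\delta_{CP}\simeq1.19\pi$ rather than $0.81\pi$.

\subsection{Prediction of nearly maximal CP violation}

Finally, we consider NH with
\begin{align}
M_D=\begin{pmatrix}0&d\\ b&e\\ c&f\end{pmatrix},\qquad |b|=|c| ,
\label{eq:model}
\end{align}
where $d$ and all the phases are free. This class contains Eq.\,(\ref{eq:caseI}) and leaves $\theta_{12}$ unconstrained. Eq.\,(\ref{eq:bc}) becomes $|U_{\mu1}|=|U_{\tau1}|$, which is equivalent to the known sum rule\,\cite{Ge,XZ}
\begin{align}
\cos\delta_{CP}=-\frac{\cot2\theta_{23}}{2}\left(q-\frac1q\right),\qquad q=\frac{\tan\theta_{12}}{s_{13}} .
\label{eq:cos}
\end{align}
The sum rule leaves the sign of $\delta_{CP}$ open. Since $p_\tau=1/2$, Result 2 gives $\kappa_\mu=\kappa_\tau>0$ for all $M_1$. The equality of the two factors was noticed in Ref.\,\cite{Bjorkeroth} for the fully flavored Boltzmann equations. Hence only $A_\pm^0$ matter.

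Let $E_\pm=m_3|U_{e3}|^2\pm m_2|U_{e2}|^2$. From $|U_{\mu3}|^2-|U_{\tau3}|^2=|U_{\tau2}|^2-|U_{\mu2}|^2=-c_{13}^2\cos2\theta_{23}$ and Eq.\,(\ref{eq:rho}), we get
\begin{align}
L_\mu^\pm-L_\tau^\pm&=-c_{13}^2\cos2\theta_{23}\;m_\mp E_\pm,\label{eq:diff}\\
L_\mu^\pm+L_\tau^\pm&=m_2^2|U_{e2}|^2+m_3^2|U_{e3}|^2-E_\pm^2=\frac{|U_{e1}|^2E_\pm^2+|w_e|^2m_\mp^2}{1-|U_{e1}|^2}.
\end{align}
The last numerator is at least $2|U_{e1}w_eE_\pm|m_\mp$. The masses then cancel in the ratio:
\begin{align}
|A_\pm^0|\leq\frac{c_{13}^2|\cos2\theta_{23}|\,(1-|U_{e1}|^2)}{2|U_{e1}U_{e2}U_{e3}|}=\frac{|\cos2\theta_{23}|}{2}\left(q+\frac1q\right).
\label{eq:Abound}
\end{align}
The ranges (\ref{eq:data}) give $1<q<4.82$ and $-0.147\leq\cos2\theta_{23}\leq0.1122$. Thus $|A_\pm^0|<0.37$, while $|k|\geq3/2$ means $A\geq5/13>0.38$. Eq.\,(\ref{eq:cos}) gives $-0.27<\cos\delta_{CP}<0.35$.

\medskip\noindent{\bf Result 4.} {\it Take the texture (\ref{eq:model}) with $|e/f|\geq3/2$, and NH in the ranges (\ref{eq:data}). For all phases and all $M_1$, a positive BAU implies}
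\begin{align}
-106^\circ<\delta_{CP}<-69^\circ .
\end{align}
{\it For $\theta_{23}=\pi/4$, the weaker condition $|e|>|f|$ already implies $\delta_{CP}=-\pi/2$.}
\medskip

The condition is easily met. For $\theta_{23}=\pi/4$ and the best fit values of $\theta_{12}$, $\theta_{13}$ and the masses, $|k|$ reaches about $3.3$.

Let us compare with the texture (\ref{eq:caseI}). There $U_{\alpha1}=(2,-1,-1)/\sqrt6$, so that $3\Delta J=\im(M_\nu M_\nu^\dagger)_{\mu e}=\im(\tilde m_2y_\mu y_e^*+G^*x_\mu y_e^*)$. For real $k\neq1$ this becomes
\begin{align}
J=-\frac{k+1}{6(k-1)}\,\frac{\im G^2}{\Delta},
\end{align}
which reproduces the sign rule of Refs.\,\cite{STT,STT2}. Because $\kappa_\mu=\kappa_\tau>0$, that rule survives the flavor transition. It does not extend to all complex $k$ with $|k|>1$. Indeed, the data give $E_-<0<E_+$, so $A_+^0$ and $A_-^0$ have opposite signs for $\theta_{23}\neq\pi/4$ by Eq.\,(\ref{eq:diff}). Some textures (\ref{eq:caseI}) with complex $k$ and $|k|>1$ therefore give $\eta_B>0$ and $\sin\delta_{CP}>0$. A threshold above unity, as in Result 4, is necessary.

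\section{Summary and discussions}

We have determined the relative sign of $\delta_{CP}$ and the BAU in the minimal seesaw model without assuming a mixing pattern, a texture zero or a single phase. For unflavored leptogenesis, the sign is given by one determinant ${\cal D}$ built from absolute values. With flavor effects, it is given by Eq.\,(\ref{eq:master}). It is independent of $M_1$ whenever the two quadratic forms $F_0$ and $F_\star$ have the same sign. For $(M_D)_{e1}=0$, a threshold on $|e/f|$ is sufficient. In particular, the negative and nearly maximal $\delta_{CP}$ found in Ref.\,\cite{STT} follows from $a=0$, $|b|=|c|$ and $|e/f|\geq3/2$ alone. This prediction will remain testable even if JUNO excludes ${\rm TM_1}$.

Result 1 is an exact algebraic identity. Results 2--4 are exact statements about Eq.\,(\ref{eq:DME}), which omits the $N_2$ decay, corrections of higher order in $M_1/M_2$, spectator processes and scatterings. They also assume thermal initial abundance. For vanishing initial abundance, Eq.\,(\ref{eq:master}) still holds, but we do not claim the bound (\ref{eq:cone}). In that case, and when $F_0$ and $F_\star$ have opposite signs with $p_\tau\neq1/2$, the $\kappa_\alpha$ have to be computed.

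\appendix
\section{Efficiency factors}

\subsection{Reduction of the density matrix equation}

We rephase the lepton doublets so that $x_\alpha\geq0$. Let $\Xi(z)$ solve the adjoint equation
\begin{align}
\frac{d\Xi}{dz}=\frac W2\{P,\Xi\}+\sum_\alpha\gamma_\alpha[\Pi_\alpha,[\Pi_\alpha,\Xi]],\qquad \Xi(z_f)={\bf 1}.
\label{eq:adj}
\end{align}
The matrix $\Xi$ is real and symmetric, and $d\,{\rm Tr}(\Xi{\cal N})/dz=S\,{\rm Tr}(\Xi\epsilon)$. We define $u_\alpha$ by $(\Xi x)_\alpha=u_\alpha x_\alpha$. If $x_\alpha=0$, the off-diagonal elements in the row $\alpha$ of $\Xi$ stay zero and $I_\alpha=0$, so $u_\alpha$ may be chosen freely. Eq.\,(\ref{eq:eps}) gives ${\rm Tr}(\Xi\epsilon)=\epsilon_0\sum_\alpha u_\alpha I_\alpha$, and therefore
\begin{align}
{\rm Tr}\,{\cal N}(z_f)=\epsilon_0\sum_\alpha\kappa_\alpha I_\alpha,\qquad \kappa_\alpha=\int_{z_i}^{z_f}S\,u_\alpha\,dz .
\label{eq:kappa}
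\end{align}
For thermal initial abundance, $S>0$ at $z>z_i$. This follows from $d(n-n^{\rm eq})/dz=-D(n-n^{\rm eq})-dn^{\rm eq}/dz$ and $dn^{\rm eq}/dz<0$.

If $\gamma_\mu=0$, the matrix $\Xi$ evolves only in the plane spanned by $(0,0,1)$ and $(x_e,x_\mu,0)$, with the off-diagonal damping $\gamma=\gamma_\tau$. If $x_e=0$, the same is true with $\gamma=\gamma_\tau+\gamma_\mu$. We order these two directions by their weights $p_1\geq p_2>0$, and write
\begin{align}
\Xi=\begin{pmatrix}\xi_1&-\sqrt{p_1p_2}\,\chi\\ -\sqrt{p_1p_2}\,\chi&\xi_2\end{pmatrix},\qquad u_1=\xi_1-p_2\chi,\qquad u_2=\xi_2-p_1\chi .
\end{align}
Let $t=\int_z^{z_f}W\,dz$ and $g=\gamma/W$, and let a prime denote $d/dt$. Eq.\,(\ref{eq:adj}) reads $\xi_j'=-p_ju_j$ and $\chi'=(u_1+u_2)/2-g\chi$. In terms of
\begin{align}
\nu=p_1-p_2,\qquad \bar u=p_1u_1+p_2u_2,\qquad r=u_2-u_1,
\end{align}
we obtain the closed system
\begin{align}
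\bar u'=-\bar u+2p_1p_2\,g\chi,\qquad r'=-\frac r2+\nu g\chi,\qquad \chi'=\bar u+\frac{\nu r}{2}-g\chi,
\label{eq:sys}
\end{align}
with $(\bar u,r,\chi)=(1,0,0)$ at $t=0$. For $\gamma=0$ it gives $u_1=u_2=\ee^{-t}$ and $\kappa_0=\int S\,\ee^{-t}dz$. We take $\gamma>0$ below.

All off-diagonal coefficients in Eq.\,(\ref{eq:sys}) are non-negative, so $\bar u$, $r$ and $\chi$ stay non-negative. In particular $\bar u\geq\ee^{-t}$. Also, $r=0$ if $\nu=0$. With $\Phi=(\Lambda+\nu)\bar u-2p_1p_2r$, we have identically
\begin{align}
(u_1,u_2)=\frac{\Phi}{\Lambda+\nu}\,(1,1)+\frac{p_1p_2\,r}{\Lambda+\nu}\left(\frac{1-\Lambda}{p_1},\frac{1+\Lambda}{p_2}\right).
\end{align}
By Eq.\,(\ref{eq:kappa}), Eq.\,(\ref{eq:cone}) follows once we show
\begin{align}
\Phi\geq(\Lambda+\nu)\,\ee^{-t}.
\label{eq:goal}
\end{align}

\subsection{Proof of the bound}

We need three estimates.

(i) {\it The product $tg$ does not decrease with $t$.} The function $K_0(z)=\int_0^\infty\ee^{-z\cosh\vartheta}d\vartheta$ is log-convex, so $K_1/K_0=-d\ln K_0/dz$ decreases with $z$. Hence $d\ln W/dz=2/z-K_0/K_1$ decreases. It follows that
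\begin{align}
tg=\gamma\int_0^{z_f-z}\frac{W(z+\bar z)}{W(z)}\,d\bar z
\end{align}
decreases with $z$, which is the claim. In particular, $g'/g\geq-1/t$.

(ii) {\it Upper bound on $r$.} We have $\xi_1+\xi_2=2-\int_0^t\bar u\,d\bar t\leq1+\ee^{-t}$ and $u_1+u_2=\xi_1+\xi_2-\chi$. Thus $\chi'\leq(1+\ee^{-t}-\chi)/2$, which integrates to $\chi\leq1-\ee^{-t}$. Using (i), we get
\begin{align}
r=\nu\int_0^t\ee^{-(t-\bar t)/2}g(\bar t)\chi(\bar t)\,d\bar t\leq2\nu\,tg\,\ee^{-t/2}\,{\rm Shi}(t/2),
\label{eq:r}
\end{align}
where ${\rm Shi}(s)=\int_0^s(\sinh\bar s/\bar s)\,d\bar s$.

(iii) {\it For $0\leq s\leq2$, we have $(2-s)\,\ee^s\,{\rm Shi}(s)<4$.} The function ${\rm Shi}(s)/s=1+s^2/18+s^4/600+\cdots$ is increasing. It is below $1.16$ at $s=1.6$ and below $1.26$ at $s=2$. The function $s(2-s)\ee^s$ has its maximum, less than $3.41$, at $s=\sqrt2$, and is less than $3.17$ for $s\geq1.6$. Both $1.16\times3.41$ and $1.26\times3.17$ are less than $4$.

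Now put $V=\Lambda g\chi-r/2$. Eq.\,(\ref{eq:sys}) gives
\begin{align}
\Phi'=-\Phi+2p_1p_2V,\qquad\Phi(0)=\Lambda+\nu ,
\end{align}
so Eq.\,(\ref{eq:goal}) holds as long as $V$ has remained non-negative. Initially, $V(0)=0$ and $V'(0)=\Lambda g>0$. Suppose that $V$ has a first zero at some $t>0$, so that $V'\leq0$ there. At this point $g\chi=r/(2\Lambda)$. Using $4p_1p_2=1-\nu^2$, we find
\begin{align}
V'=\frac{g\Lambda\Phi}{\Lambda+\nu}+\frac{g\,r\,\nu(\Lambda^2-1)}{2(\Lambda+\nu)}+\frac{r}{2}\,\frac{g'}{g}+\frac r4\left(1-\frac\nu\Lambda\right).
\end{align}
Eq.\,(\ref{eq:goal}) is valid up to this point. With $\Lambda\geq1$, $\nu/\Lambda\leq1/2$ and (i), we obtain
\begin{align}
V'\geq\Lambda g\,\ee^{-t}-\frac{r}{2t}\left(1-\frac t4\right).
\end{align}
The right side is positive for $t\geq4$. For $t=2s<4$, Eq.\,(\ref{eq:r}) and (iii) give
\begin{align}
V'\geq\Lambda g\,\ee^{-t}\left[1-\tfrac14(2-s)\,\ee^s\,{\rm Shi}(s)\right]>0 .
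\end{align}
Both cases contradict $V'\leq0$. Hence $V>0$ for all $t>0$, which proves Eq.\,(\ref{eq:goal}) and Result 2.

\section{CP asymmetries for one texture zero}

The data give $w_e\neq0$ and $m_l|U_{el}|^2\neq m_h|U_{eh}|^2$, so $(M_\nu)_{ee}\neq0$ for every $\psi$. For $x_e=0$, Eq.\,(\ref{eq:CI}) becomes, up to signs,
\begin{align}
x_\alpha=\sqrt{\frac{m_lm_h}{(M_\nu)_{ee}}}\,(U_{\alpha h}U_{el}-U_{\alpha l}U_{eh}),\qquad y_\alpha=\frac{(M_\nu)_{e\alpha}}{\sqrt{(M_\nu)_{ee}}} .
\end{align}
Therefore,
\begin{align}
x_\alpha^*y_\alpha&=\frac{\sqrt{m_lm_h}}{|(M_\nu)_{ee}|}\left(m_l|U_{el}|^2w_\alpha^*-m_h|U_{eh}|^2w_\alpha+m_h|U_{\alpha h}|^2w_e-m_l|U_{\alpha l}|^2w_e^*\right),\nonumber\\
G&=\frac{\sqrt{m_lm_h}}{|(M_\nu)_{ee}|}\,(m_hw_e-m_lw_e^*).
\end{align}
The imaginary part of their product is
\begin{align}
I_\alpha=\frac{m_lm_h}{|(M_\nu)_{ee}|^2}\left[Q_\alpha\,\im w_e^2-Q_e\,\im(w_ew_\alpha)-R\,\im(w_e^*w_\alpha)\right].
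\end{align}
Inserting $w_e^*w_\alpha=\rho_{e\alpha}+i\zeta_\alpha J$ and $w_ew_\alpha=\ee^{i\psi}w_e^*w_\alpha$, we obtain Eq.\,(\ref{eq:Ione}).

It remains to check that $T_\kappa>0$. From $\sum_\alpha Q_\alpha=\Delta$ and $\sum_\alpha w_\alpha=0$, we have $T_\mu+T_\tau=\Delta|w_e|^2>0$. This settles the case $\kappa_\mu=\kappa_\tau>0$ for both hierarchies.

For NH and $\alpha=\mu,\tau$, the ranges (\ref{eq:data}) give $|U_{\alpha3}|^2>0.41$, $m_2^2<0.04\,m_3^2$, $|Q_e|<0.024\,m_3^2$ and $|w_e|>0.075$. Since $|\rho_{e\alpha}|\leq|w_ew_\alpha|\leq|w_e|/2$, we find
\begin{align}
T_\alpha>(0.41-0.04-0.16)\,m_3^2|w_e|^2>\tfrac15(T_\mu+T_\tau).
\end{align}
Thus $T_\mu$ and $T_\tau$ are positive, and their ratio lies between $1/4$ and $4$. A component of $\kappa^\star$ is negative only if $1<\Lambda\leq2$, in which case $p_2/p_1<1/3$. Its size relative to the positive component is $p_2(\Lambda-1)/[p_1(\Lambda+1)]<1/9$. Hence $T_{\kappa^\star}>0$.

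\end{document}
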